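\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\eps}{\varepsilon}
\renewcommand\labelenumi{\textnormal{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title{Irreducible restrictions from $D_{n+1}$ to $B_n$\\ via a quadratic identity\footnote{AMS Subject Classification 20G05. Keywords: spin group, irreducible restriction, characteristic identity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\Spin_{2n+1}(K)$ be naturally embedded in $Y=\Spin_{2n+2}(K)$, where $K$ is algebraically closed of characteristic $p\geq 0$. Cavallin and Testerman determined the $p$-restricted irreducible $KY$-modules that remain irreducible for $X$. We give a short proof of their theorem, uniform in $n$ and $p$ and using only textbook representation theory. Irreducibility is shown to be equivalent to the solvability of a pair of linear equations. Eliminating the unknown leaves a quadratic matrix identity, whose diagonal entries give the congruences on the highest weight. We also give a short argument for the additional case that their theorem creates for $F_4\subset E_6$.
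\end{abstract}

\section{Introduction}

Throughout, $K$ denotes an algebraically closed field and $p\geq 0$ its characteristic. The maximal closed connected subgroups of the classical groups over $K$ were found by Dynkin \cite{Dynkin} for $p=0$ and by Seitz \cite{Seitz} for $p>0$. Their results rest on a list of the \emph{irreducible triples} $(X,Y,V)$, in which $Y$ is a simple algebraic group, $V$ is a $KY$-module, and $X$ is a proper closed connected subgroup acting irreducibly on $V$. For $p>0$ and $Y$ exceptional, the list is due to Testerman \cite{Testerman}.

An example found by Scheinmann showed that Seitz's list is incomplete for the pair $(X,Y)=(B_n,D_{n+1})$. Cavallin and Testerman \cite{CT} traced the omission to \cite[8.7]{Seitz} and found all the triples for this pair. Their answer is a chain of congruences on the highest weight, of the kind met by Jantzen and Seitz \cite{JS} for symmetric groups and by Ford \cite{Ford} for the embedding $D_n.2\subset B_n$. The purpose of this paper is to give a simpler proof of their theorem, in which all the congruences come from a single matrix identity.

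\subsection*{Statement of results}

Let $n\geq 2$ and $Y=\Spin_{2n+2}(K)$, and let $X\subset Y$ be the subgroup of type $B_n$ fixing a non-singular vector of the natural module. Number the fundamental weights $\lambda_1,\ldots,\lambda_{n+1}$ of $Y$ as in \cite{Bourbaki}, and let $\sigma$ be the graph automorphism interchanging $\lambda_n$ and $\lambda_{n+1}$. When $p=0$, every dominant weight counts as $p$-restricted, and $p\mid m$ means $m=0$. The following is \cite[Theorem 1.2]{CT}; we prove it in Section~\ref{sec:main}.

\begin{thm}[Cavallin--Testerman]\label{main}
Let $V$ be the irreducible $KY$-module of highest weight $\lambda=\sum_{r=1}^{n+1}a_r\lambda_r$, where $\lambda$ is non-zero and $p$-restricted. Then $V|_X$ is irreducible if and only if the following hold, possibly after replacing $\lambda$ by $\sigma(\lambda)$.
\begin{enumerate}
\item $a_n\neq 0$ and $a_{n+1}=0$.
\item $p\mid(a_i+a_j+j-i)$ whenever $i<j$ are consecutive elements of $\{r:a_r\neq 0\}$.
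\end{enumerate}
\end{thm}

\subsection*{The exceptional case}

The rest of \cite{CT} checks, under an inductive hypothesis, that the new examples lead to no further irreducible triples. We do not redo that verification, but we shorten its most computational step. For $F_4\subset E_6$, one has to exclude the highest weights $a\lambda_2+a\lambda_3+b\lambda_4$ with $a,b>0$ and $a+b=p-1$. In \cite[Section 5]{CT} this is done by computing weight multiplicities with the Jantzen sum formula. It also follows from the case $\{i,j\}=\{2,3\}$ of the next result, which is independent of Theorem~\ref{main} and is proved in Section~\ref{sec:E6}.

\begin{prop}\label{E6}
Assume $p\neq 2$. Let $Y$ be simply connected of type $E_6$, and let $V$ be an irreducible $KY$-module with $p$-restricted highest weight $\sum_{r=1}^6 a_r\lambda_r$. If the usual subgroup $X$ of type $F_4$ is irreducible on $V$, then $a_ia_j=0$ for any two distinct non-adjacent nodes $i,j$ of the Dynkin diagram.
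\end{prop}

\subsection*{About the proofs}

The proof of Theorem~\ref{main} in \cite{CT} begins, following Ford \cite{Ford}, by reducing to the question of whether $n$ particular vectors lie in the $KX$-submodule generated by a maximal vector $v^+$. We keep this reduction \cite[Lemmas 3.1, 3.3 and Proposition 3.5]{CT}, and prove it afresh as part of Lemma~\ref{criterion}. In \cite{CT}, several families of weights are then treated separately, using weight multiplicities and \cite[8.5]{Seitz}. For the others, the question is translated into linear dependence relations among monomials in root vectors, and the equivalence of these relations with the congruences is quoted from Cavallin \cite[Theorem A.7]{Cavallin}, which builds on \cite[Proposition 3.1]{Ford}.

None of these later steps is needed here. We rewrite the question as a pair of linear equations
\[
au=Az,\qquad (A-a)u=0
\]
in an unknown column $u$. Here $a=a_n-a_{n+1}$, the entries of the $n\times n$ matrix $A$ are standard generators of $\mathfrak{gl}_n$, and $z$ is a column whose only non-zero entry is $v^+$. If $a\neq 0$, there is a solution exactly when $(A-a)Az=0$. It suffices to test this on the diagonal entries of $(A-a)A$, and doing so gives the congruences.

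Polynomial identities for matrices such as $A$ go back to Bracken and Green \cite{BG,Green}. Testing them in weight zero, as we do in Lemma~\ref{diagonal}, is a standard device over $\mathbb{C}$; see Protsak \cite[Sections 2--4]{Protsak}. The polynomials in \eqref{difference} below were obtained over $\mathbb{C}$ by Per\v{s}e \cite[Section 3]{Perse}, in classifying modules for an affine vertex algebra of type $D$. What we add is the observation that the quadratic identity governs the irreducibility of $V|_X$ in every characteristic. Proposition~\ref{E6} also comes from a quadratic relation, supplied there by the Casimir element of $X$.

\section{Preliminaries}

\subsection{Notation}

Let $G$ be a simple, simply connected algebraic group over $K$. Choose a maximal torus $T$ and a Borel subgroup $B\supset T$, and let $U^-$ be the unipotent radical of the opposite Borel subgroup. We write $\alpha_1,\ldots,\alpha_\ell$ for the simple roots, $\lambda_1,\ldots,\lambda_\ell$ for the fundamental weights, and $w_0$ for the longest element of the Weyl group. Fix a Chevalley basis of $\Lie(G)$, consisting of root vectors $e_\alpha$ and elements $h_r=[e_{\alpha_r},e_{-\alpha_r}]$, and let $x_\alpha(c)$, $c\in K$, be the corresponding root elements. A symmetry $\sigma$ of the Dynkin diagram lifts to the automorphism of $G$ given by $x_{\pm\alpha_r}(c)\mapsto x_{\pm\sigma(\alpha_r)}(c)$. This automorphism and its differential are also denoted by $\sigma$.

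For $p>0$, the weight $\sum a_r\lambda_r$ is \emph{$p$-restricted} if $0\leq a_r<p$ for all $r$. Thus, for any $p$, a coefficient of a $p$-restricted weight that vanishes in $K$ is zero.

\subsection{Rational modules}

Write $L_G(\lambda)$ for the irreducible rational $KG$-module of highest weight $\lambda$. A \emph{maximal vector} is a vector spanning a $B$-stable line. We use the following standard facts.
\begin{enumerate}
\item[(R1)] On a rational module, $x_\alpha(c)$ acts as $1+ce_\alpha+\sum_{k\geq 2}c^ke_\alpha^{(k)}$, where the operator $e_\alpha^{(k)}$ adds $k\alpha$ to weights \cite[II.1.19]{Jantzen}.
\item[(R2)] The $KG$-module generated by a maximal vector $v^+$ of weight $\lambda$ is spanned by $U^-v^+$, has $\lambda$-weight space $Kv^+$, and has $L_G(\lambda)$ as a quotient \cite[31.2]{Humphreys}.
\item[(R3)] $L_G(\lambda)^*\cong L_G(-w_0\lambda)$ \cite[II.2.5]{Jantzen}.
\item[(R4)] (Curtis) If $\lambda$ is $p$-restricted, then $L_G(\lambda)$ is an irreducible $\Lie(G)$-module; see \cite{Curtis} or \cite[II.3.15]{Jantzen}. For $p=0$ this is classical.
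\end{enumerate}

\begin{lem}\label{raising}
Suppose that $G$ is simply laced and $\lambda$ is $p$-restricted, and let $v^+$ be a maximal vector of $V=L_G(\lambda)$. If a subspace $S\subseteq V$ is stable under $e_{\alpha_1},\ldots,e_{\alpha_\ell}$ and does not contain $v^+$, then $S=0$.
\end{lem}

\begin{proof}
All sufficiently long products of the $e_{\alpha_r}$ vanish on $V$. So if $S\neq 0$, then $S$ contains a vector $w\neq 0$ killed by every $e_{\alpha_r}$. Each non-zero weight component $w_\mu$ of $w$ is killed by the $e_{\alpha_r}$, and hence by all positive root vectors, as the structure constants are $\pm1$. By the Poincar\'e--Birkhoff--Witt theorem, the $\Lie(G)$-module generated by $w_\mu$ has highest weight $\mu$, so $\mu=\lambda$ by (R4). Thus $w\in Kv^+$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $Y$, $X$, $\lambda$ and $V$ be as in Theorem~\ref{main}, and let $v^+\in V$ be a maximal vector. The simple roots of $Y$ are $\alpha_r=\eps_r-\eps_{r+1}$ for $r\leq n$ and $\alpha_{n+1}=\eps_n+\eps_{n+1}$, and $\sigma$ changes the sign of $\eps_{n+1}$. \emph{In this section the indices $i,j,k$ range over $1,\ldots,n$.} After conjugation we have $X=Y^\sigma$, with root elements
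\[
x_\alpha(c)\quad(\alpha=\pm\eps_i\pm\eps_j,\ i<j),\qquad
x_\alpha(c)\,\sigma(x_\alpha(c))\quad(\alpha=\pm(\eps_i-\eps_{n+1})).
\]
In particular, $v^+$ is also a maximal vector for $X$, of weight $\omega$, say.

Identify the subgroup of type $A_n$ corresponding to $\alpha_1,\ldots,\alpha_n$ with $\SL_{n+1}$, so that $e_{\alpha_r}$ and $e_{-\alpha_r}$ are the matrix units $E_{r,r+1}$ and $E_{r+1,r}$. The upper left $\SL_n$ is fixed pointwise by $\sigma$. Put
\[
e_i=E_{i,n+1},\qquad f_i=E_{n+1,i},\qquad \hat e_i=\sigma(e_i),\qquad \hat f_i=\sigma(f_i).
\]
These are root vectors for the $4n$ roots involving $\eps_{n+1}$, with $e_n=e_{\alpha_n}$ and $\hat e_n=e_{\alpha_{n+1}}$. All other root spaces of $\Lie(Y)$ lie in $\Lie(X)$, and so do the sums $f_i+\hat f_i$.

In the manner of \cite[Section 2]{Seitz}, we say that the weight $\lambda-\sum m_r\alpha_r$ has \emph{level} $m_n+m_{n+1}$, and we write $V^d$ for the sum of the weight spaces of level $d$. Then $\SL_n$ preserves levels, $f_i$ and $\hat f_i$ raise the level by one, and $e_{-\eps_i-\eps_j}$ raises it by two, while $e_i$ and $\hat e_i$ kill $V^0$.

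\subsection{Preliminary considerations}

\begin{lem}\label{criterion}
The module $V|_X$ is irreducible if and only if, for each $i$, the equation
\begin{equation}\label{basic}
f_iv^+=\sum_j(f_j+\hat f_j)u_j
\end{equation}
has a solution $u_1,\ldots,u_n\in V^0$.
\end{lem}

\begin{proof}
Suppose that $V|_X$ is irreducible. By (R2), $V$ is spanned by the vectors $yy'v^+$, where $y'\in\SL_n$ and $y$ is a product of negative root elements of $X$ lying outside $\SL_n$. Here $y'v^+\in V^0$. By (R1), each factor of $y$ acts on $V/\bigoplus_{d\geq 2}V^d$ as $1+c(f_j+\hat f_j)$ for some $j$ and some $c\in K$, possibly zero. Taking components of level one gives $V^1=\sum_j(f_j+\hat f_j)V^0$, so \eqref{basic} is solvable.

Conversely, suppose that \eqref{basic} is solvable for each $i$, and let $W$ be the span of $Xv^+$. By (R4) and the Poincar\'e--Birkhoff--Witt theorem, $v^+$ generates $V^0$ under $\mathfrak{sl}_n$, so $V^0\subseteq W$. Hence $W$ contains $f_iv^+$, by \eqref{basic}, and also $\hat f_iv^+=(f_i+\hat f_i)v^+-f_iv^+$. Therefore $\Lie(Y)v^+\subseteq W$, and so
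\[
\Lie(Y)\,xv^+=x\Lie(Y)v^+\subseteq W\qquad\text{for all }x\in X.
\]
Thus $W$ is stable under $\Lie(Y)$, and $W=V$ by (R4). Now (R2) shows that $V|_X$ has $\omega$-weight space $Kv^+$ and has $L_X(\omega)$ as a quotient. Both $V|_X$ and $L_X(\omega)$ are self-dual by (R3), since $-w_0$ is $1$ or $\sigma$ for $Y$ and is $1$ for $X=Y^\sigma$. So $V|_X$ has a submodule isomorphic to $L_X(\omega)$. This submodule contains $v^+$, and therefore equals $W=V$.
\end{proof}

To solve \eqref{basic}, we determine the linear relations at level one. Let $A_{ij}$ be the operator induced on $V^0$ by
\[
[e_i,f_j]=E_{ij}-\delta_{ij}E_{n+1,n+1}.
\]
The matrix $A=(A_{ij})$ acts on columns $u=(u_j)$ with entries in $V^0$, by $(Au)_k=\sum_jA_{kj}u_j$. Set
\[
a=a_n-a_{n+1},\qquad b_i=a_i+\cdots+a_n.
\]
Since $[e_i,f_i]=h_i+\cdots+h_n$, we have $A_{ii}v^+=b_iv^+$.

\begin{lem}\label{relations}
Let $u,u'$ be columns with entries in $V^0$. The vector $w=\sum_j(f_ju_j+\hat f_ju'_j)$ is zero if and only if $Au=0$ and $(A-a)u'=0$.
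\end{lem}

\begin{proof}
We have $[e_k,\hat f_j]=[\hat e_k,f_j]=0$, because $\eps_k-\eps_j\pm2\eps_{n+1}$ is neither a root nor zero. The element $[e_k,f_j]-\delta_{kj}h_n$ lies in $\mathfrak{sl}_n$ and so is fixed by $\sigma$, whence
\[
[\hat e_k,\hat f_j]=[e_k,f_j]-\delta_{kj}(h_n-h_{n+1}).
\]
Moreover $h_n-h_{n+1}$ acts on $V^0$ as the scalar $a$, since $\alpha_r(h_n)=\alpha_r(h_{n+1})$ for $r<n$. As $e_k$ and $\hat e_k$ kill $V^0$, we obtain
\[
e_kw=(Au)_k,\qquad \hat e_kw=((A-a)u')_k.
\]
It remains to see that the subspace $S$ of $V^1$ killed by all $e_k$ and $\hat e_k$ is zero. For $r<n$, the element $e_{\alpha_r}$ normalizes the span of the $e_k$ and $\hat e_k$, and so preserves $S$. Also $e_{\alpha_n}$ and $e_{\alpha_{n+1}}$ kill $S$, and $v^+\notin S$. Hence $S=0$ by Lemma~\ref{raising}.
\end{proof}

Finally, consider the matrix $Q=(A-a)A$ and the integers
\[
q_i=b_i(b_i-a)+\sum_{j>i}(b_i-b_j).
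\]

\begin{lem}\label{diagonal}
All entries of $Q$ kill $v^+$ if and only if $p\mid q_i$ for all $i$.
\end{lem}

\begin{proof}
We have $Q_{ki}=\sum_jA_{kj}A_{ji}-aA_{ki}$. If $j<i$, then $A_{ji}v^+=0$. If $j>i$, then $A_{ij}A_{ji}v^+=[E_{ij},E_{ji}]v^+=(b_i-b_j)v^+$. Therefore
\[
Q_{ii}v^+=q_iv^+,
\]
and the condition is necessary. Assume that it holds, and let $S\subseteq V^0$ be the span of all the $Q_{ki}v^+$. Those with $k=i$ vanish and the others have weight $\lambda+\eps_k-\eps_i\neq\lambda$, so $v^+\notin S$. For $r<n$, the commutation rule for matrix units gives
\[
[e_{\alpha_r},A_{ki}]=\delta_{k,r+1}A_{ri}-\delta_{ir}A_{k,r+1}.
\]
By the Leibniz rule, the same formula holds with $Q$ in place of $A$: the two further terms $\pm A_{k,r+1}A_{ri}$ cancel. So $e_{\alpha_r}$ preserves $S$. Since $e_{\alpha_n}$ and $e_{\alpha_{n+1}}$ kill $V^0$, Lemma~\ref{raising} gives $S=0$.
\end{proof}

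\subsection{Conclusion}

\begin{thm}\label{key}
The module $V|_X$ is irreducible if and only if $p\nmid a$ and $p\mid q_i$ for all $i$.
\end{thm}

\begin{proof}
Let $z_i$ be the column with $v^+$ in position $i$ and zero elsewhere. By Lemma~\ref{relations}, equation \eqref{basic} says that $A(u-z_i)=0$ and $(A-a)u=0$, or equivalently that
\begin{equation}\label{system}
au=Az_i,\qquad (A-a)u=0.
\end{equation}
By Lemma~\ref{criterion}, $V|_X$ is irreducible exactly when \eqref{system} is solvable for every $i$.

If $p\mid a$, solvability forces $Az_i=0$, and so $b_iv^+=A_{ii}v^+=0$, for every $i$. Then $a_1,\ldots,a_n$ and $a_{n+1}=a_n-a$ all vanish in $K$, which is impossible as $\lambda$ is non-zero and $p$-restricted.

If $p\nmid a$, the first equation gives $u=a^{-1}Az_i$, and the second becomes $Qz_i=0$. The entries of $Qz_i$ are the vectors $Q_{ki}v^+$, so Lemma~\ref{diagonal} completes the proof.
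\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $q_n=a_na_{n+1}$, Theorem~\ref{key} shows that $V|_X$ is reducible unless exactly one of $a_n$, $a_{n+1}$ is non-zero. Twisting $V$ by $\sigma$ does not change $V|_X$, so we may assume that (i) holds. Then $a=a_n$ is non-zero in $K$, and we must show that (ii) is equivalent to the vanishing of all $q_i$ in $K$.

Put $b_{n+1}=q_{n+1}=0$ and $c_i=b_i+b_{i+1}-a+n-i$, so that $c_n=q_n=0$. From $b_i-b_{i+1}=a_i$ we get
\begin{equation}\label{difference}
q_i-q_{i+1}=a_i(b_i+b_{i+1}-a)+(n-i)a_i=a_ic_i.
\end{equation}
So all $q_i$ vanish in $K$ if and only if $p\mid c_i$ for every $i$ in $I=\{r:a_r\neq 0\}$. As $n\in I$ and $c_n=0$, this holds if and only if $p\mid(c_i-c_j)$ for all consecutive elements $i<j$ of $I$. For such a pair we have $b_{i+1}=b_j$, and therefore
\[
c_i-c_j=b_i-b_{j+1}+j-i=a_i+a_j+j-i.\qedhere
\]
\end{proof}

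\begin{remk}
For $n=3$ and $\lambda=\lambda_1+\lambda_2+\lambda_3$, we have $a=1$ and $(q_1,q_2,q_3)=(9,3,0)$. So $V|_X$ is irreducible precisely when $p=3$. This is Scheinmann's example.
\end{remk}

\section{Proof of Proposition \ref{E6}}\label{sec:E6}

Let $Y$, $X$ and $V$ be as in Proposition~\ref{E6}, with $V|_X$ irreducible, and let $v^+\in V$ be a maximal vector for $Y$. We may take $X=Y^\sigma$, where $\sigma$ is now the graph automorphism of $E_6$. The root spaces of $\Lie(X)$ are spanned by the vectors $e_\gamma$ with $\sigma(\gamma)=\gamma$ and the vectors $e_\gamma+\sigma(e_\gamma)$ with $\sigma(\gamma)\neq\gamma$. In the second case, $\gamma$ and $\sigma(\gamma)$ are orthogonal.

\begin{proof}[\textbf{Proof of Proposition \ref{E6}}]
As $p\neq 2$, there is a non-degenerate $X$-invariant symmetric form on $\Lie(X)$. Up to a polynomial in the Cartan subalgebra, its Casimir element $C$ is the sum of the terms $2e_{-\beta}e_\beta/(e_\beta,e_{-\beta})$ over the positive roots $\beta$ of $X$. Expanding in root vectors of $Y$, we find that
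\[
C=C_0+\sum_{\gamma>0,\ \sigma(\gamma)\neq\gamma}\kappa_\gamma\,e_{-\sigma(\gamma)}e_\gamma,
\]
where $C_0$ has weight zero for the maximal torus of $Y$ and every $\kappa_\gamma$ is non-zero.

By Schur's lemma, $C$ acts on $V$ as a scalar, so its component of weight $\alpha_1-\alpha_6$ kills $V$. This component is a linear combination of products $e_\gamma e_\delta$, indexed by distinct unordered pairs $\{\gamma,\delta\}$ of orthogonal roots with sum $\alpha_1-\alpha_6$. The pair $\{\alpha_1,-\alpha_6\}$ has non-zero coefficient.

The Weyl group of $E_6$ is transitive on pairs of orthogonal roots, because it is transitive on roots and the roots orthogonal to a given one form a system of type $A_5$. Let $i,j$ be distinct non-adjacent nodes. Conjugating by a suitable element of the normalizer of the torus, we obtain a combination of the same kind that kills $V$, in which all pairs have sum $-\alpha_i-\alpha_j$ and the pair $\{-\alpha_i,-\alpha_j\}$ has non-zero coefficient. Any other pair $\{\gamma,\delta\}$ with this sum contains a positive root, and $e_\gamma$ commutes with $e_\delta$, so $e_\gamma e_\delta v^+=0$. Hence $e_{-\alpha_i}e_{-\alpha_j}v^+=0$. Applying $e_{\alpha_i}e_{\alpha_j}$ gives $a_ia_jv^+=0$, and so $a_ia_j=0$.
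\end{proof}

\end{document}
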